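# Enhancement of Magneto-Optic Effects beyond the Spin-Exchange Limit via Hyperfine-Selective Pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate in closed form the linewidth and quantum noise of a dense alkali vapor that is pumped only from its lower ground hyperfine level. For a strong pump, both are set by spin destruction alone, at any Larmor frequency in the linear Zeeman regime. At zero field the variance of a magnetic measurement is 27/8 times smaller than the fundamental limit of the spin-exchange relaxation-free magnetometer. At high field it falls below the light-narrowing limit by a factor that grows as the square root of the ratio of spin-exchange to spin-destruction rates. Continuous coherent light and an optical depth of 20 suffice to pass both limits. For nuclear spin 3/2, the atomic noise corresponds to a field within a factor of about two of a bound valid for all quantum protocols.

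---

Magneto-optic rotation in atomic vapors underlies optical magnetometry and many tests of fundamental symmetries. Sautenkov *et al.* [1] showed that a large Zeeman coherence in an optically thick vapor compensates power broadening. The rotation slope then reaches $g\mu_B/(\hbar\gamma_0)$ at a transmission of $e^{-2}$, where $\gamma_0$ is the Zeeman relaxation rate. They also noted that spin-exchange collisions limit $\gamma_0$ as the density grows. In this Letter we show that this limit can be removed, and that the resulting sensitivity exceeds the established limits of continuously pumped alkali magnetometers.

Much work has been devoted to those limits. Let $R$ be the spin-exchange rate and $\Gamma$ the electron spin-destruction rate; for Rb–Rb collisions $R/\Gamma\sim10^3$. For $N$ atoms and a measurement time $t_m$, we describe the sensitivity by

$$
\mathcal N=\gamma_e^2Nt_m\,\delta B^2 ,\tag{1}
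$$

where $\gamma_e$ is the electron gyromagnetic ratio. For a radio-frequency (rf) signal, $B$ is the amplitude of the co-rotating component.

In the spin-exchange relaxation-free (SERF) regime near zero field [2], the optimum pumping rate gives $\mathcal N=27\Gamma/2$ [3]. At high field, light narrowing [4] gives at best $\gamma_0=\sqrt{R\Gamma/5}$ for nuclear spin $I=3/2$. This corresponds to the rf limit $\mathcal N=8\sqrt{R\Gamma/5}$ [5]. Continuous scalar magnetometers have $\mathcal N\sim R$ [6]. Magnetic pulse trains can suppress spin-exchange relaxation [7], but they leave the broadening due to the pump. Pulsed protocols with spin squeezing reach $\mathcal N=2\Gamma$ in the limit of large optical depth [8].

Pumping the lower hyperfine level is known to orient a vapor with little power broadening and to narrow its resonance [9–11]. Such light can also protect the spins against collisional relaxation [12]. We take this method from those works. To our knowledge its quantum noise has not been derived. The noise theory of Ref. [13] assumes uncorrelated atoms, and we shall find that this assumption fails for such a pump.

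The enhancement comes from treating two kinds of spin excitation differently. A collective tilt of the stretched state stays in the upper hyperfine level. It is unaffected by spin exchange and invisible to the pump. A spin flip of one atom, in contrast, is carried by spin exchange into the lower level, where the pump repairs it. The pump can therefore be made strong without damping the mode that carries the signal.

Consider a vapor prepared in the stretched state along $z$, in a bias field $B_0\hat z$ that may vanish. A $\sigma^+$ pump along $z$ drives the D$_1$ transition $F=I-\frac12\to F'=I+\frac12$. Let $W$ be the excitation rate of the sublevel $m=F$, and define

$$
q=2I+1,\qquad p=\frac1q,\qquad \mu=\frac{q-2}{3q-2},\qquad \omega=\frac{\gamma_eB_0}{q}.
$$

Our main result holds to leading order in $\Gamma/R$ and $\Gamma/W$. The transverse relaxation rate and the atomic noise are

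$$
\gamma_0=\frac{\Gamma}{q}(1+\xi),\qquad \mathcal N=2\Gamma(2+\xi),\tag{2}
$$

where

$$
\xi=\vartheta\mu\left[\frac{3q-1}{2}+(3q-4)\frac RW\right],\qquad
\vartheta=\frac{4\omega^2}{\Lambda^2+4\omega^2},\tag{3}
$$

$$
\Lambda=\frac{(3q-4)R+\frac12(1-p)(3q+2)W}{3q-2}.\tag{4}
$$

Increasing $W$ never increases $\xi$, so there is no power broadening. At zero field $\xi=0$ for every nuclear spin. For $I=3/2$ one has $\xi\le1.1+1.6R/W$ at every field.

The spin can be read out as in Ref. [1], with a linearly polarized beam on the transition $F=I+\frac12\to F'=I-\frac12$. This beam is polarized along $z$ and travels along $x$. At $B_0=0$, a field along $x$ rotates its polarization with the slope

$$
\frac{\partial\phi}{\partial B}=\frac{\gamma_e}{\Gamma}\left(1-e^{-\kappa/2}\right),\tag{5}
$$

where $e^{-\kappa}$ is the transmission of the orthogonal polarization. The spin-exchange rate is absent from Eq. (5), and the beam itself is almost fully transmitted.

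The following table gives $\mathcal N/\Gamma$ for $I=3/2$ and $R/\Gamma=10^3$.

| | $\omega=0$ | $\omega\gg W\gg R$ |
|---|---|---|
| Conventional pump, atomic noise only [3,5] | 13.5 | 113 |
| Selective pump, atomic noise only | 4 | 6.2 |
| Selective pump, with photon shot noise at optical depth 20 | 4.9 | 8.0 |
| Lower bound for any protocol | 1.5 | 1.5 |

We now derive these results from the standard collision model [14], written for $N$ atoms. Each pair undergoes the electron exchange $\mathcal P$ at the rate $R/N$. Spin destruction has the jump operators $\sqrt\Gamma S_{x,y,z}$, where $\mathbf S$ is the electron spin. The hyperfine splitting is much larger than all rates and than $\omega$. We therefore keep only operators that are block diagonal in the levels $a$ ($F=I+\frac12$) and $b$ ($F=I-\frac12$). The Hamiltonian is $H=\omega(F_z^a-F_z^b)$, with $\hbar=1$.

Let $|\uparrow n\rangle$ and $|\downarrow n\rangle$ have nuclear projection $I-n$. The hyperfine states with $m=I+\frac12-k$ are

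$$
\begin{aligned}
|a_k\rangle&=\sqrt{1-kp}\,|\uparrow k\rangle+\sqrt{kp}\,|\downarrow k-1\rangle,\\
|b_k\rangle&=-\sqrt{kp}\,|\uparrow k\rangle+\sqrt{1-kp}\,|\downarrow k-1\rangle .
\end{aligned}\tag{6}
$$

We denote the first amplitude in either line by $\alpha$ and the second by $\beta$.

The excited $P_{1/2}$ level has the same spin structure. Absorption of a pump photon is thus described by an operator $X$ with $X|a_k\rangle=0$ and

$$
X|b_k\rangle=\sqrt{W_k}\,|a_{k-1}\rangle,\qquad
W_k=W\,\frac{(1-kp)(1-kp+p)}{1-p}.\tag{7}
$$

A buffer gas quenches the excited atom, preserving its nuclear spin and returning a random electron spin [14]. The pump jump operators are then $|\sigma\rangle\langle\sigma'|X/\sqrt2$, with $\sigma,\sigma'=\uparrow,\downarrow$.

For $N\gg1$, fluctuations of a collective variable $\hat O=\sum_jO_j$ obey a linear Langevin equation. Let $\rho$ be the stationary one-atom state, and define

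$$
\Delta O=\mathcal P(O_1+O_2)\mathcal P-O_1-O_2,\qquad
\mathcal TO=\tfrac12\,1_e\otimes\mathrm{Tr}_eO .
$$

The drift is generated by

$$
\mathcal LO=i[H,O]+R\,\mathrm{Tr}_2(\rho_2\,\Delta O)+X^\dagger(\mathcal TO)X-\tfrac12\{X^\dagger X,O\}+\Gamma(\mathcal TO-O).\tag{8}
$$

The noise follows from the generalized Einstein relation [15]. If $O$ raises $m$ by one, each Hermitian quadrature of $\hat O$ is driven by white noise of strength $ND$, with

$$
4D=\sum_{Z=O,O^\dagger}\left\{\sum_L\big\langle[Z,L]^\dagger[Z,L]\big\rangle_\rho+\frac R2\big\langle(\Delta Z)^\dagger\Delta Z\big\rangle_{\rho\otimes\rho}\right\}.\tag{9}
$$

Here $L$ runs over the one-atom jump operators. Equation (9) makes no assumption about the variance of $\hat O$.

We first identify the slow variables. For $\Gamma=0$ the state $|a_0\rangle$ is stationary. In the dynamics linearized about it, the label $k$ of a disturbed atom never increases, and its collision partner receives at most $k=1$. The equations are therefore block triangular, with the block $(k,k')$ containing the $a$ and $b$ matrix elements between those labels.

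Suppose that $k$ or $k'$ is at least 2, and consider the sum of the moduli of the elements in the block. A collision leaves at most the fraction $|\alpha_k\alpha_{k'}|<1$ of each element in the block. The pump returns at most half of what it removes, and $H$ changes only phases. All these blocks thus decay at least at a rate of order $R$, whatever the value of $\omega$.

The block $(1,1)$ contains the populations $n_a$ and $n_b$ of $|a_1\rangle$ and $|b_1\rangle$. By Eq. (6), a collision converts one of these states into the other with probability $2p(1-p)$. The state $|\downarrow0\rangle$ is fed by spin destruction at the rate $\Gamma/2$ and by the pump at the rate $Wn_b/2$. Hence

$$
\dot n_a+\dot n_b=\tfrac12(\Gamma-Wn_b),\qquad
\dot n_a=\tfrac p2(\Gamma+Wn_b)-2p(1-p)R(n_a-n_b).
$$

The stable stationary solution is

$$
n_b=\frac\Gamma W,\qquad n_a-n_b=\frac{\Gamma}{2(1-p)R}.\tag{10}
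$$

Populations with $k\ge2$ are of second order in $\Gamma$. The only slow variable left is the coherence between $|a_0\rangle$ and $|a_1\rangle$, so ordinary perturbation theory in $\Gamma$ applies to it.

At $\Gamma=0$ the slow mode satisfies $\mathcal LO=i\omega O$. We write

$$
O=F_+-Y,\qquad Y=u\,|a_1\rangle\langle a_2|+v\,|b_1\rangle\langle b_2|+\dots\tag{11}
$$

The omitted terms have larger $k$ and enter none of the matrix elements below. The elements of $F_+$ that we need are

$$
\langle a_0|F_+|a_1\rangle=\sqrt q,\quad
f_a\equiv\langle a_1|F_+|a_2\rangle=\sqrt{2(q-1)},\quad
f_b\equiv\langle b_1|F_+|b_2\rangle=\sqrt{q-2}.
$$

Collisions conserve angular momentum, so $\Delta O=-\Delta Y$. With $c=\sqrt{(1-p)(1-2p)}$ and $s=\sqrt2\,p$, Eq. (6) gives

$$
\begin{aligned}
Y_{\uparrow\uparrow}&\equiv\langle\uparrow1|Y|\uparrow2\rangle=cu+sv,\\
Y_{\downarrow\downarrow}&\equiv\langle\downarrow0|Y|\downarrow1\rangle=su+cv,\\
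Y_{\uparrow\downarrow}&\equiv\langle\uparrow1|Y|\downarrow1\rangle=p(f_au-f_bv).
\end{aligned}
$$

A collision with a stretched partner turns either state in Eq. (6) into

$$
\alpha\,|\uparrow k\rangle|\uparrow0\rangle+\beta\,|\uparrow k-1\rangle|\downarrow0\rangle .\tag{12}
$$

The $a_1a_2$ and $b_1b_2$ elements of the eigenvalue equation are therefore

$$
u=cY_{\uparrow\uparrow},\tag{13}
$$

$$
R(v-sY_{\uparrow\uparrow})+W\left[c\left(\sqrt{q-1}-\tfrac12Y_{\downarrow\downarrow}\right)-(1-p)(f_b-v)\right]=2i\omega(f_b-v).\tag{14}
$$

The constant terms on the left of Eq. (14) cancel, because $c\sqrt{q-1}=(1-p)f_b$. This cancellation means that the pump returns all the transverse angular momentum it takes from the lower level.

Equation (13) implies $sY_{\uparrow\uparrow}=2v/(3q-2)$ and $cY_{\downarrow\downarrow}=3\mu(1-p)v$. Equation (14) then reads $\Lambda v=2i\omega(f_b-v)$. Setting $h=2i\omega/(\Lambda+2i\omega)$, we obtain

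$$
v=hf_b,\qquad u=\mu hf_a,\qquad Y_{\downarrow\downarrow}=3\mu h\sqrt{q-1},\qquad Y_{\uparrow\downarrow}=-\mu h .\tag{15}
$$

Note that $\mathrm{Re}\,h=|h|^2=\vartheta$.

To first order in $\Gamma$ the eigenvalue becomes $i\omega-\tilde\gamma$, with $\tilde\gamma=-\langle a_0|\mathcal L_1O|a_1\rangle/\sqrt q$. The perturbation $\mathcal L_1$ consists of spin destruction and of collisions with the populations (10). The latter involve the elements $\langle a_0,j_1|\Delta Y|a_1,j_1\rangle$, where $j=a,b$. Evaluating them with Eq. (6) gives

$$
\sqrt q\,\tilde\gamma=\Gamma\left[\sqrt p+\tfrac12\sqrt{1-p}\,Y_{\downarrow\downarrow}\right]
+R\sum_{j=a,b}n_j\left[\sqrt{1-p}\,\beta_j^2Y_{\downarrow\downarrow}+\sqrt p\,\alpha_j^2Y_{\uparrow\downarrow}\right],
$$

where $\alpha_j,\beta_j$ are the amplitudes of $|j_1\rangle$. With Eq. (15) this becomes

$$
q\tilde\gamma=\Gamma\left[1+\tfrac32\mu h(q-1)\right]+\mu hR\left[2(1-p)(n_a-n_b)+(3q-4)n_b\right].\tag{16}
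$$

Inserting Eq. (10) and taking the real part yields $\gamma_0$ of Eq. (2). The imaginary part is a small shift of the resonance.

As a check, take $q=4$, $h=1$, and the spin-temperature populations $n_a=n_b=(1-P_z)/2$ of a vapor with polarization $P_z\approx1$. The collision term of Eq. (16) then gives the known light-narrowed width $R(1-P_z)/5$ [4,5].

We next evaluate the three contributions to Eq. (9). It is convenient to define

$$
m_\uparrow=\|Y^\dagger|\uparrow1\rangle\|^2=(1-p)|u|^2+p|v|^2,\qquad
m_\downarrow=\|Y^\dagger|\downarrow0\rangle\|^2=p|u|^2+(1-p)|v|^2 .
$$

Spin destruction acts on $|a_0\rangle$, and its jump operators may be taken as $\sqrt\Gamma S_z$ and $\sqrt{\Gamma/2}\,S_\pm$. The nonzero terms come from $[O,S_-]$, $[O^\dagger,S_z]$, $[O^\dagger,S_+]$ and $[O^\dagger,S_-]$. In units of $\Gamma$ they equal $\frac12$, $1$, $\frac12$ and $\frac12m_\downarrow$. Thus

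$$
4D_{\rm sd}/\Gamma=2+\vartheta(1-p)\left[\mu^2+\tfrac12(q-2)\right].\tag{17}
$$

Spin exchange contributes $R(n_aG_a+n_bG_b)$, where $G_j=\|\Delta Y^\dagger|j_1,a_0\rangle\|^2$. From Eq. (12),

$$
\begin{aligned}
G_a&=(1-p)m_\uparrow+pm_\downarrow+|u|^2-2\,\mathrm{Re}(u^*cY_{\uparrow\uparrow}),\\
G_b&=pm_\uparrow+(1-p)m_\downarrow+|v|^2-2\,\mathrm{Re}(v^*sY_{\uparrow\uparrow}).
\end{aligned}
$$

Hence $G_a=2p(1-p)(|v|^2-|u|^2)$ and $G_a+G_b=2\vartheta\mu(3q-4)$. Using Eq. (10),

$$
4D_{\rm se}/\Gamma=\vartheta\left[p(q-2)-2\mu^2(1-p)+2\mu(3q-4)R/W\right].\tag{18}
$$

The pump acts on $|b_1\rangle$, with the weight $Wn_b=\Gamma$. The term $Z=O$ gives $\frac12$. Expanding the squared commutator for $Z=O^\dagger$ gives the remaining terms of

$$
\begin{aligned}
4D_{\rm p}/\Gamma={}&\tfrac12+\tfrac12\left[q+p|f_a-u|^2+(1-p)|f_b-v|^2\right]\\
&+(1-2p)|f_b-v|^2-2c\,\mathrm{Re}\left[(f_b-v)^*\left(\sqrt{q-1}-\tfrac12Y_{\downarrow\downarrow}\right)\right].
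\end{aligned}\tag{19}
$$

Since $|1-h|^2=1-\vartheta$ and $\mathrm{Re}[(1-h^*)h]=0$, this reduces to

$$
4D_{\rm p}/\Gamma=2+\vartheta\left[(1-p)(\mu^2-2\mu)+\tfrac12(1+p)(q-2)\right].\tag{20}
$$

The terms in $\mu^2$ cancel in the sum of Eqs. (17), (18) and (20). The identity $(1+p)(q-2)-2\mu(1-p)=\mu(3q-1)$ then gives

$$
4D=2\Gamma(2+\xi).\tag{21}
$$

A weak resonant transverse field adds the drive $-iN\gamma_e(B_x+iB_y)/2$ to the equation for $\hat O$. Comparing this drive with noise of strength $ND$ over a time $t_m\gg1/\gamma_0$ gives $\mathcal N=4D$. This completes the derivation of Eq. (2).

The variance of the collective spin exceeds the projection noise of independent atoms by the factor

$$
\nu=\frac{2D}{q\gamma_0}=\frac{2+\xi}{1+\xi}.\tag{22}
$$

The collisions thus correlate the atoms. An estimate based on the linewidth alone would underestimate $\mathcal N$ by up to a factor of two.

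We now include propagation and photon shot noise. The stretched state is dark for the linearly polarized probe. It forms a $\Lambda$ system with $|a_1\rangle$, as in the spin-exchange-free light storage of Ref. [16]. Let $\Omega$ be the coupling of the probe to $|a_1\rangle$, $\gamma$ the optical coherence decay rate, and $d$ the optical depth for the orthogonal polarization at $\Omega=0$.

Let $E$ be the orthogonally polarized field, $P$ the optical coherence, and $C=\hat O/\sqrt{qN}$ the spin wave. With the position scaled to $0\le\zeta\le1$, they obey the usual equations [17]

$$
\begin{aligned}
\partial_\zeta E&=i\sqrt{d\gamma/2}\,P,\\
\dot P&=-\gamma P+i\sqrt{d\gamma/2}\,E+i\Omega C+\sqrt{2\gamma}\,f_P,\\
\dot C&=-\gamma_0C+i\Omega P+\sqrt{2\gamma_0}\,f_C .
\end{aligned}
$$

The input field and $f_P$ are vacuum noises. The force $f_C$ contains the magnetic drive and $\nu$ times the vacuum noise. On resonance, elimination of $P$ and $C$ gives

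$$
\partial_\zeta E=-\tfrac\kappa2E-\sqrt{\kappa\eta}\,f_C+i\sqrt{\kappa(1-\eta)}\,f_P,\tag{23}
$$

with $\eta=\Omega^2/(\Omega^2+\gamma\gamma_0)$ and $\kappa=d(1-\eta)$.

The mean field approaches, as $1-e^{-\kappa\zeta/2}$, the value at which $P=0$. At that point the atoms are dark, so for $B_0=0$ the light is polarized along the tilted spin. The tilt angle is $\gamma_eB/(q\gamma_0)=\gamma_eB/\Gamma$, which gives Eq. (5).

Integration of Eq. (23) shows that the squared output signal is $4\eta(1-e^{-\kappa/2})^2|\langle f_C\rangle|^2/\kappa$. The output noise is $1+\eta(\nu-1)(1-e^{-\kappa})$ in vacuum units. The atomic limit (2) corresponds to the signal-to-noise ratio $|\langle f_C\rangle|^2/\nu$. Homodyne detection therefore gives

$$
\mathcal N=\frac{\Gamma\kappa}{2(1-e^{-\kappa/2})^2}\left[\frac{1+\xi}{1-\kappa/d}+1-e^{-\kappa}\right].\tag{24}
$$

At $\omega=0$ the detector is an ordinary polarimeter. Otherwise the local oscillator is set to the frequency of the signal sideband.

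The choice $\kappa=2$, $d=20$ gives the third row of the table. The probe then excites $|a_1\rangle$ at the rate $(d-2)\gamma_0\ll R,W$, so it does not alter Eqs. (10) and (15). Its own absorption is of order $dn_a\ll1$. The optical depth required does not grow with $R/\Gamma$.

A far-detuned probe can be used instead, stroboscopically when $\omega\ne0$ [8]. It raises $\Gamma$ to $\Gamma'=\Gamma+\Gamma_{\rm pr}$. It also measures the transverse polarization with the shot-noise variance $4/(\Gamma_{\rm pr}d_0Nt_m)$, where $d_0$ is the resonant optical depth of the D$_2$ line [3]. Hence

$$
\mathcal N=2\Gamma'(2+\xi)+\frac{4\Gamma'^2(1+\xi)^2}{\Gamma_{\rm pr}d_0}.\tag{25}
$$

For a SERF magnetometer with pumping rate $R_p$, the corresponding two terms are $2(R_p+\Gamma')^3/R_p^2$ and $4(R_p+\Gamma')^4/(R_p^2\Gamma_{\rm pr}d_0)$ [3]. For any $R_p$ they exceed the zero-field terms of Eq. (25) by factors of at least $27/8$ and $16$. The improvement thus holds at every optical depth and probe power.

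The method also applies to scalar magnetometry. Let a resonant rotating field hold the spin at a small angle $\theta$ from $z$. A change $\delta B_0$ of the bias then acts as a transverse field $\theta\,\delta B_0$, so the atomic noise is

$$
\mathcal N_{\rm scalar}=\frac{2\Gamma(2+\xi)}{\theta^2}\left[1+O(\theta^2)\right].\tag{26}
$$

The correction stays finite as $\Gamma\to0$ at fixed $R$, $W$ and $\omega$. Indeed, at $\Gamma=0$ the tilted stretched state is exactly stationary in the rotating frame, and the fast decay rates depend continuously on $\theta$. The expansion in $\Gamma$ is therefore uniform for small $\theta$. At a fixed small angle the scalar noise scales as $\Gamma$, in place of the scaling with $R$ found in Ref. [6].

To see how much room remains, we use the following theorem [18]. Suppose the generator of the signal can be written as

$$
\sum_k\left(\lambda_k^*L_k+\lambda_kL_k^\dagger\right)+\sum_{kl}\lambda_{kl}L_k^\dagger L_l
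$$

with $\lambda_{kl}$ Hermitian, and put $M_k=\lambda_k+\sum_l\lambda_{kl}L_l$. Then the Fisher information of any protocol, including those with entanglement, ancillas and feedback, is at most $4t_m\|\sum_kM_k^\dagger M_k\|$.

For $L_k=\sqrt\Gamma S_k$ we write $S_x=\frac23S_x-\frac i3[S_y,S_z]$. This gives $\sum_kM_k^\dagger M_k=(1+S_y^2+S_z^2)/(9\Gamma)=1/(6\Gamma)$ per atom, and the same holds for any field direction. Thus $\mathcal N\ge3\Gamma/2$. For $I=3/2$ and $W\gg R$, the field noise given by Eq. (2) exceeds this bound by a factor between 1.63 and 2.04.

Several limitations deserve comment. First, a real pump also excites $|a_1\rangle$ off resonance, at a rate $\epsilon W$. The state $|a_0\rangle$ remains dark. This leakage adds $\epsilon W/2$ to $\gamma_0$ and, by Eq. (9), adds $q\epsilon W$ to $4D$. Apart from a light shift of the resonance, Eqs. (2) and (24) remain valid with

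$$
\xi\to\xi+\frac{q\epsilon W}{2\Gamma}.\tag{27}
$$

For a Lorentzian line and ground hyperfine splitting $\Delta_{\rm hf}$, one has $\epsilon=(\gamma/\Delta_{\rm hf})^2/(q-1)$. In $^{87}$Rb with $\gamma=2\pi\times170$ MHz this is about $2\times10^{-4}$. For $R/\Gamma=10^3$ the high-field optimum is then $W=2R$, and $\mathcal N=9.4\Gamma$. This is still twelve times below the light-narrowing limit. Equation (26) assumes that the leakage is negligible.

Second, the buffer gas may leave the excited hyperfine structure unresolved. Then $X=\sqrt{W/(1-p)}\,S_+$ on the level $b$, which has the same action on $|b_1\rangle$ as before. At high field $v=f_b$, no other property of $X$ enters, and the results are unchanged. At zero field and for $W\ll R$, Eq. (14) acquires the constant term $Wf_b/[2(q-1)]$. Then $h$ is of order $W/R$, and Eq. (16) gives $\gamma_0=\Gamma/[2(q-1)]$. The second line of Eq. (19) becomes $(q-2)^2/(q-1)-2(q-2)$. The noise is then slightly lower, $\mathcal N=\Gamma(3q-2)/(q-1)$.

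Third, our result does not reach the value $2\Gamma$ of an ideal pulsed protocol with unlimited squeezing [8]. At high field, however, such a protocol needs strong squeezing to compete, as a simple estimate for $I=3/2$ shows. With the pump off, $n_a\approx n_b\approx\Gamma t/4$. In a time $\tau$, spin exchange then adds about $R\Gamma\tau^2/10$ to an initial variance $V$, both in units of projection noise. This gives

$$
\mathcal N\approx\frac4\tau\left(V+\frac{R\Gamma\tau^2}{10}\right)\ge8\sqrt{\frac{VR\Gamma}{10}}.
$$

Matching $6.2\Gamma$ requires $V\lesssim6\Gamma/R$, or about 22 dB of spin squeezing for Rb.

Finally, all the results are analytical predictions of the stated model. As in Refs. [3,5], spin destruction is treated as a one-atom process. We have neglected diffusion, radiation trapping, collisional frequency shifts, the nuclear magnetic moment and the quadratic Zeeman effect. Equations (5) and (24) also omit Doppler broadening and the off-resonant coupling of the probe to $F'=I+\frac12$, which produces additional scattering and ac-Stark noise [19]. Where that coupling matters, the far-detuned readout of Eq. (25) should be used.

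In summary, the SERF, light-narrowing and scalar spin-exchange limits all depend on the pump acting on both hyperfine levels, and each can be passed with classical light. We expect the method to be useful in optical magnetometry, especially at finite fields, and in searches for weak spin-dependent interactions.

---

[1] V. A. Sautenkov, M. D. Lukin, C. J. Bednar, G. R. Welch, M. Fleischhauer, V. L. Velichansky, and M. O. Scully, arXiv:quant-ph/9904032.

[2] W. Happer and H. Tang, Phys. Rev. Lett. **31**, 273 (1973); J. C. Allred, R. N. Lyman, T. W. Kornack, and M. V. Romalis, *ibid.* **89**, 130801 (2002).

[3] M. P. Ledbetter, I. M. Savukov, V. M. Acosta, D. Budker, and M. V. Romalis, Phys. Rev. A **77**, 033408 (2008); see Eqs. (24), (26) and (28) of arXiv:0708.1012.

[4] S. Appelt, A. B. Baranga, A. R. Young, and W. Happer, Phys. Rev. A **59**, 2078 (1999).

[5] I. M. Savukov, S. J. Seltzer, M. V. Romalis, and K. L. Sauer, Phys. Rev. Lett. **95**, 063004 (2005).

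[6] S. J. Smullin, I. M. Savukov, G. Vasilakis, R. K. Ghosh, and M. V. Romalis, Phys. Rev. A **80**, 033420 (2009).

[7] A. Korver, R. Wyllie, B. Lancor, and T. G. Walker, Phys. Rev. Lett. **111**, 043002 (2013).

[8] G. Vasilakis, V. Shah, and M. V. Romalis, Phys. Rev. Lett. **106**, 143601 (2011).

[9] M. V. Balabas, T. Karaulanov, M. P. Ledbetter, and D. Budker, Phys. Rev. Lett. **105**, 070801 (2010); T. Scholtes *et al.*, Phys. Rev. A **84**, 043416 (2011).

[10] W. Chalupczak *et al.*, Phys. Rev. A **85**, 043402 (2012); E. N. Popov *et al.*, JETP Lett. **108**, 513 (2018).

[11] K. Yan, J. Hu, and N. Zhao, arXiv:2603.05859.

[12] A. Berrebi, M. Dikopoltsev, O. Katz, and O. Katz, arXiv:2209.12360.

[13] K. Mouloudakis, V. Koutrouli, I. K. Kominis, M. W. Mitchell, and G. Vasilakis, arXiv:2402.10746.

[14] S. Appelt *et al.*, Phys. Rev. A **58**, 1412 (1998).

[15] M. Lax, Phys. Rev. **145**, 110 (1966).

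[16] O. Katz and O. Firstenberg, Nat. Commun. **9**, 2074 (2018).

[17] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).

[18] R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Phys. Rev. X **7**, 041009 (2017); S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. **9**, 78 (2018).

[19] M. Fleischhauer, A. B. Matsko, and M. O. Scully, Phys. Rev. A **62**, 013808 (2000).
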